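\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CA}{{\mathcal A}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CJ}{{\mathcal J}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\SB}{{\mathscr B}}
\newcommand{\SM}{{\mathscr M}}
\newcommand{\SV}{{\mathscr V}}
\newcommand{\hCW}{{\widehat{\mathcal W}}}
\newcommand{\hS}{{\widehat S}}
\newcommand{\DZ}{{\mathbb Z}}
\newcommand{\DQ}{{\mathbb Q}}
\newcommand{\DF}{{\mathbb F}}
\newcommand{\DV}{{\mathbb V}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bH}{{\mathbf H}}
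\newcommand{\sB}{{\mathsf B}}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HOM}{\operatorname{HOM}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Sheaves on the alcoves in arbitrary characteristic]{Sheaves on the alcoves and modular representations in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the indecomposable projective sheaves on the alcoves, introduced by Fiebig and Lanini, compute the composition multiplicities of baby Verma modules for all primes and all weights. At the primes for which their category is not defined we use $p$-adic coefficients. We also extend the theorem of Andersen, Jantzen and Soergel on the independence of $p$ to all primes and all blocks.
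\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a finite irreducible root system with weight lattice $X$, Weyl group $\CW$ and Coxeter number $h$, and let $k$ be a field of characteristic $p>0$. Let $G$ be the split simply connected group with root system $R$, and let $\bC$ be the category of finite dimensional, $X$-graded, restricted representations of its Lie algebra over $k$. It contains the baby Verma modules $Z(\lambda)$, their simple heads $L(\lambda)$, and the projective covers $Q(\lambda)$. The numbers $(Q(\mu):Z(\lambda))=[Z(\lambda):L(\mu)]$ determine the irreducible characters of $G$. In \cite{FL1,FL2}, Fiebig and Lanini attach to each alcove $A$ a standard sheaf $\SV(A)$ and an indecomposable projective sheaf $\SB(A)$ on the set of alcoves. They show that the Verma multiplicities of the $\SB(A)$ yield the above numbers if $p>h$ and the weights are regular. In this article we remove both hypotheses.

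Let $\rho$ be half the sum of the positive roots, and suppose that $\lambda,\mu\in X$ lie in the same orbit of $\CW\ltimes p\DZ R$. (Otherwise the left hand side below vanishes.) Let $A$ be the lowest alcove whose closure contains $\mu/p$, and let $B$ be any alcove whose closure contains $\lambda/p$. Our main result, Theorem \ref{thm-main}, states that for \emph{every} prime $p$
$$
(Q(\mu-\rho):Z(\lambda-\rho))=(\SB(A):\SV(B)).
$$
The right hand side is the ungraded multiplicity. The category of Fiebig and Lanini is only defined if $k$ satisfies the GKM condition, which for example excludes $p=2$. To cover all primes we carry out their wall crossing construction of $\SB(A)$ over $\DZ_p$. We show that this does not change the multiplicities when the GKM condition holds. So the formula is true for the objects of \cite{FL2} whenever these are defined.

We deduce the formula from a statement about categories. To each type of facet we attach a $\DZ R$-graded ring $\CB$ that is free of finite rank over $\DZ$. For every $p$, each linkage class of this type in $\bC$ is equivalent to the category of graded modules over $\CB\otimes k$ (Theorem \ref{thm-Morita}). For $p>h$ a theorem of this form is the main result of Andersen, Jantzen and Soergel \cite{AJS}. Our proof does not use their work. It constructs a direct link between sheaves on the alcoves and representations, as was hoped for in \cite{FL1,FL2}.

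For $p>h$, Abe \cite{Abe} strengthened the result of \cite{FL2} to an equivalence of categories, and Bezrukavnikov and Riche \cite{BR} described wall crossing functors by Soergel bimodules. These approaches start from a regular weight, and there is none if $p<h$. For arbitrary $p$ the simple characters can be obtained from tilting characters by a result of Sobaje \cite{So}, and the latter are given by the formula of Riche and Williamson \cite{RW}. That route uses tilting modules above a higher Steinberg weight. It does not involve the sheaves $\SB(A)$ and does not describe the category $\bC$.

The idea of the proof is to lift to characteristic zero. Restricted representations do not lift, but the modular category $\CO$ studied in \cite{Lo,RS} does. Over $\DZ_p$ the relevant moment graph has the labels $\alpha^\vee+pn$, and these are pairwise coprime for every $p$. We show that Whittaker coinvariants identify modules with a Verma flag and lattices on this graph (Theorem \ref{thm-V}). The labels $\alpha^\vee+pn$ and the labels $\alpha^\vee$ of \cite{FL2} are both specializations of $\alpha^\vee+n\delta$, and they agree modulo $p$. This allows us to compare the two theories. Translation functors are needed only on the combinatorial side, where a regular orbit always exists.

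Several tools are borrowed. The lattices are variants of those in \cite{Fi,Abe}. Theorem \ref{thm-V} is modelled on Fiebig's description of category $\CO$ in characteristic zero \cite{Fi}, and Lemma \ref{lem-BMP} adapts his lifting argument for Braden--MacPherson sheaves \cite{BM}. Whittaker reduction has been used as a Soergel functor in \cite{BF,GR,BR}. Proposition \ref{prop-pull} is an analogue of a result of Lanini \cite{La}, and Lemma \ref{lem-St} is a form of the Azumaya property at $-\rho$, cf.\ \cite{BMR}.

\section{Lattices on orbits of the affine Weyl group}

This section introduces the base rings and the lattices that we work with.

\subsection{Orbits}
Let $V$ be the real span of $R$ and $R^+$ the set of positive roots. A \emph{hyperplane} is a set $H=H_{\alpha,n}=\{v\in V\mid\langle v,\alpha^\vee\rangle=n\}$ with $\alpha\in R^+$ and $n\in\DZ$. We write $H^+$ and $H^-$ for the half spaces $\langle v,\alpha^\vee\rangle>n$ and $\langle v,\alpha^\vee\rangle<n$, and $s_H$ for the reflection at $H$. The $s_H$ generate the affine Weyl group $\hCW=\CW\ltimes\DZ R$. We identify the set $\CA$ of alcoves with the orbit of a point in the fundamental alcove $A_e$. It carries the right action $(wA_e)w'=ww'A_e$.

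Let $\preceq$ be the partial order on $V$ generated by $x\prec s_Hx$ for $x\in H^-$. For $\gamma\in\DZ R$ we have $x\preceq x+\gamma$ if and only if $\gamma$ is a sum of positive roots. On $X$ this is the usual order, and on $\CA$ it is the order used in \cite{FL2}. A subset $I$ is \emph{closed} if $x\in I$ and $x\preceq y$ imply $y\in I$, and \emph{open} if its complement is closed. The height $\hgt$ is the linear form on $V$ with value $1$ on the simple roots.

\subsection{Base rings}
Let $Y=\DZ R^\vee$ be the coroot lattice and let $\hS$ be the symmetric algebra of $Y\oplus\DZ\delta$ over $\DZ$. The \emph{label} of $H=H_{\alpha,n}$ is
$$a_H:=\alpha^\vee+n\delta.$$
We view $Y\oplus\DZ\delta$ as a group of affine functions on $V$, with $\delta$ the constant $-1$. Then $\hCW$ acts on $\hS$ and permutes the $\pm a_H$, we have $s_Hf\equiv f\bmod a_H$, and translations act trivially modulo $\delta$.

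\begin{definition}
A \emph{base ring} is a noetherian domain $T$ with a homomorphism $\hS\to T$ that kills no label, such that finitely generated projective $T$-modules are free. It is a \emph{GKM ring} if, in addition, it is factorial, each label is a unit or a prime, and distinct hyperplanes have coprime labels.
\end{definition}

We obtain $T^\emptyset$ from $T$ by inverting all labels, and $T^H$ by inverting all $a_{H'}$ with $H'\ne H$. The rings $\hS$ and $S_0:=\hS/(\delta)$ are base rings by the Quillen--Suslin theorem. For $c\in\{0,1,p\}$ let $T_c$ be the power series ring $\DZ_p[[Y]]$ with $\delta\mapsto c$. Every coroot is part of a basis of $Y$, so $\hS$, $T_1$ and $T_p$ are GKM rings \emph{for all $p$}. For a free $T$-module $M$ and $M^\emptyset:=M\otimes_T T^\emptyset$ we have
\begin{align}
M&=\textstyle\bigcap_H M\otimes_T T^H&&\text{if $T$ is a GKM ring},\label{eq-refl}\\
M&=M^\emptyset\cap(M\otimes\DQ)&&\text{if $T\in\{\hS,S_0,T_p\}$}.\label{eq-rat}
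\end{align}
The second equation holds because no prime number divides a label.

\subsection{Lattices}
Let $T$ be a base ring and $\Omega\subset V$ a finite union of $\hCW$-orbits. A \emph{lattice} on $\Omega$ is a finitely generated torsion free $T$-module $M$ with a decomposition $M^\emptyset=\bigoplus_{x\in\Omega}M^\emptyset_x$. Morphisms are linear maps that respect the decompositions. We write $m=(m_x)$ for elements, and $T(x)$ for the module $T$ placed at $x$. For $K\subset\Omega$ let $M_K$ be the set of elements of $M$ supported on $K$, and let $M^K$ be the image of $M$ in $\bigoplus_{x\in K}M^\emptyset_x$.

A \emph{Verma basis} of $M$ is a basis $(m_i)$ together with points $x_i\in\Omega$ such that $m_i$ is supported on $\{\succeq x_i\}$ and, for each $x$, the $x$-components of the $m_i$ with $x_i=x$ are linearly independent. In this case $M_I$ is spanned by the $m_i$ with $x_i\in I$, for each closed set $I$. So
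$$M_{[x]}:=M_{\succeq x}/M_{\succ x}\subset M_x^\emptyset$$
is free, and $M_I$ and $M_{[x]}$ commute with any change of base rings. A complex $0\to M'\to M\to M''\to0$ of lattices with Verma bases is called \emph{exact} if it is exact after applying each $(\cdot)_{[x]}$. It is then exact after applying $(\cdot)_I$ for closed $I$.

\begin{definition}
Let $T$ be a GKM ring. A lattice $M$ is \emph{local} if for each $H$ the module $M\otimes T^H$ contains $a_HM^x$ for all $x$, and contains $M^K$ for all $s_H$-orbits $K\subset\Omega$. Let $\bH_T(\Omega)$ be the category of local lattices that have a Verma basis. We set $\bH(\Omega):=\bH_{\hS}(\Omega)$.
\end{definition}

With $M$, also $M_I$ and $M/M_I$ lie in $\bH_T(\Omega)$ for closed $I$. For $M\in\bH(\Omega)$ and a base ring $T$ we call $M_T:=M\otimes_\hS T$ a \emph{specialization}, and we abbreviate $M_0:=M_{S_0}$. If $T$ is a GKM ring, then $M_T\in\bH_T(\Omega)$.

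A \emph{structure function} is a map $z\colon\Omega\to\hS$ with $z(x)\equiv z(s_Hx)\bmod a_H$ for all $x$ and $H$. It acts on $M^\emptyset$ by $(zm)_x=z(x)m_x$.

\begin{lemma}\label{lem-local}
Let $M$ be a free local lattice over a GKM ring.
\begin{enumerate}
\item $M$ is stable under all structure functions. In particular, it splits according to the orbits in $\Omega$.
\item If $M$ has a Verma basis for some total order $\le$ that refines $\preceq$, then it has one for $\preceq$, with the same modules $M_{[x]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $M\otimes T^H$ is stable under structure functions, so (1) follows from \eqref{eq-refl}.

For (2) we form $M_{[y]}$ with respect to $\le$. Let $m$ be a basis element attached to $x$. Suppose that its support is not contained in $\{\succeq x\}$, and let $y>x$ be the first point of the support with $y\not\succeq x$. Then $m_z=0$ for all $z\prec y$. For each $H$ the projection of $m$ to $\{y,s_Hy\}$ lies in $M\otimes T^H$ and is supported on $\{\ge y\}$. Hence $m_y\in M_{[y]}\otimes T^H$ for all $H$, so $m_y\in M_{[y]}$ by \eqref{eq-refl}. We can therefore remove the $y$-component by subtracting an element of $M_{\ge y}$. Finitely many such steps yield the required basis.
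\end{proof}

\section{Translation functors}

We now relate the lattices on $\CA$ to the lattices on an arbitrary orbit $\Omega$. Everything in this section is defined over $\DZ$.

\subsection{Structure functions on the alcoves}
Each closed alcove contains exactly one point of $\Omega$. This defines an equivariant, order preserving surjection $\sigma=\sigma_\Omega\colon\CA\to\Omega$. The stabilizer $\CW_\Omega$ of $\sigma(A_e)$ is a finite standard parabolic subgroup of $\hCW$, the \emph{type} of $\Omega$. The fibre $F_x=\sigma^{-1}(x)$ has a lowest element $A_x^-$, which lies in $H^-$ for all $H\ni x$. If $A_x^-=gA_e$, then $u\mapsto guA_e$ is an order preserving bijection from $\CW_\Omega$ with its Bruhat order to $F_x$.

We use two kinds of structure functions on $\CA$. For $f\in\hS$ set $\zeta_f(wA_e):=w(f)$. Next, the $\pm a_H$ are the real roots of an affine Kac--Moody algebra, so we have the equivariant Schubert classes $\xi^u$, $u\in\hCW$, of Kostant and Kumar \cite[Section 11.1]{Ku}. They are structure functions with the following properties. The values of $\xi^u$ are homogeneous of degree $\ell(u)$, and $\xi^e=1$. We have $\xi^u(wA_e)=0$ unless $u\le w$ in the Bruhat order. Up to sign, $\xi^u(uA_e)$ is the product of the labels of the hyperplanes that separate $A_e$ and $uA_e$. For $g\in\hCW$ we also have the structure function $g\xi^u\colon A\mapsto g(\xi^u(g^{-1}A))$.

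Set $\Pi_x:=\prod_{H\ni x}a_H^{|\CW_\Omega|/2}$.

\begin{lemma}\label{lem-det}
For $u\in\CW_\Omega$ let $z_u$ be a structure function on $\CA$ whose values are homogeneous of degree $\ell(u)$. Then there is an integer $c\ge0$ with
$$\det(z_u(A))_{u\in\CW_\Omega,\,A\in F_x}=\pm c\,\Pi_x\quad\text{for all $x\in\Omega$.}$$
If $z_u=g\xi^u$, then $c=1$.
\end{lemma}

\begin{proof}
For $H\ni x$ the columns for $A$ and $s_HA$ are congruent modulo $a_H$. So $\Pi_x$ divides the determinant. Both have degree $\sum_u\ell(u)$, hence the quotient is an integer $c_x$. If $x\notin H$, then the determinants for $x$ and $s_Hx$ are congruent modulo $a_H$ up to sign. The same holds for $\Pi_x$ and $\Pi_{s_Hx}$, which are prime to $a_H$. Hence $c_x=\pm c_{s_Hx}$. Finally, on the fibre that contains $gA_e$ the matrix of the $g\xi^u$ is triangular with products of labels on the diagonal.
\end{proof}

Let $\pi$ be the product of the $a_H$ with $\sigma(A_e)\in H$. We recall some invariant theory of the reflection group $\CW_\Omega$. The algebra $\hS\otimes\DQ$ is free over its invariants, with a homogeneous basis $f_u\in\hS$, $\deg f_u=\ell(u)$. The operator $\partial f=\sum_{w\in\CW_\Omega}w(f/\pi)$ takes values in the invariants and defines a perfect pairing. The dual basis $(f_u^*)$ satisfies
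\begin{equation}\label{eq-dual}
\textstyle\sum_u f_uf_u^*=\pi,\qquad \sum_uf_u\,w(f_u^*)=0\quad\text{for $w\in\CW_\Omega\setminus\{e\}$.}
\end{equation}
In particular, Lemma \ref{lem-det} applies to the family $(\zeta_{f_u})$ with $c\ne0$.

\subsection{The functors $\sigma_*$ and $\sigma^*$}
Let $T$ be a base ring. For a lattice $M$ on $\CA$ let $\sigma_*M$ be the module $M$ with the decomposition $(\sigma_*M)^\emptyset_x=\bigoplus_{A\in F_x}M^\emptyset_A$. For a lattice $N$ on $\Omega$ we set $(\sigma^*N)^\emptyset_A:=N^\emptyset_{\sigma A}$, embed $N$ diagonally, and define
$$\sigma^*N:=\bigoplus_{u\in\CW_\Omega}\xi^uN\subset\bigoplus_{A\in\CA}N^\emptyset_{\sigma A}.$$
By Lemma \ref{lem-det} the sum is direct and generates the right hand side over $T^\emptyset$. We call $\sigma_*$ and $\sigma^*$ \emph{translation functors}. On free lattices they commute with base change.

\begin{proposition}\label{prop-trans}
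Let $T$ be $\hS$ or $T_p$. Then $\sigma_*$ and $\sigma^*$ are exact functors between $\bH_T(\CA)$ and $\bH_T(\Omega)$. For $N\in\bH_T(\Omega)$ we have
\begin{align}
(\sigma^*N)_{[A]}&=\Big(\prod_{\sigma A\in H,\ A\subset H^+}a_H\Big)N_{[\sigma A]},\label{eq-subq}\\
\sigma^*N\otimes\DQ&=\sum_{f\in\hS}\zeta_fN\otimes\DQ.\label{eq-ind}
\end{align}
\end{proposition}

\begin{proof}
A Verma basis of $M$ is also one of $\sigma_*M$, and $\sigma_*M$ is local if $M$ is. The module $(\sigma_*M)_{[x]}$ has a natural filtration with subquotients $M_{[A]}$, $A\in F_x$. This settles the case of $\sigma_*$.

Fix $g\in\hCW$ and a hyperplane $H$. We claim that $\bigoplus_u(g\xi^u)N\otimes T^H$ consists of the $(n_A)$ with the following properties.
\begin{itemize}
\item If $\sigma A\notin H$, then $(n_A,n_{s_HA})\in N^{\{\sigma A,s_H\sigma A\}}\otimes T^H$.
\item If $\sigma A\in H$, then $n_A\in N^{\sigma A}\otimes T^H$ and $n_A-n_{s_HA}\in a_HN^{\sigma A}\otimes T^H$.
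\end{itemize}
As $N$ is local, the first module is contained in the second, and we may treat each $s_H$-orbit $K\subset\Omega$ separately. If $K=\{x,y\}$ with $x\ne y$, then both sides are isomorphic to the projective module $(N^K\otimes T^H)^{|\CW_\Omega|}$. The determinant of the inclusion is, up to sign, a product of powers of $\Pi_x$ and $\Pi_y$, hence a unit. Now let $K=\{x\}$. The functions $z\colon F_x\to T^H$ with $z(A)\equiv z(s_HA)\bmod a_H$ have a basis with determinant $a_H^{|\CW_\Omega|/2}$. So they are spanned by the $g\xi^u$, and the claim follows. It shows that $\sigma^*N$ is local. By \eqref{eq-refl} it also shows that we may replace $\xi^u$ by $g\xi^u$ in the definition.

Refine $\preceq$ to a total order on $\Omega$ and on each fibre, and order $\CA$ lexicographically. The resulting filtration of $N$ induces a filtration of $\sigma^*N$ with subquotients $\sigma^*(N_{[x]})$. Choose $g$ with $gA_e=A_x^-$. Then the $g\xi^u$ are triangular on $F_x$, and their diagonal entries are the products in \eqref{eq-subq}. So $\sigma^*N$ has a Verma basis for the total order. Lemma \ref{lem-local} now gives $\sigma^*N\in\bH_T(\CA)$ and \eqref{eq-subq}, which implies exactness.

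By Lemma \ref{lem-local}, $\sigma^*N$ contains all $\zeta_fN$. By Lemma \ref{lem-det}, the determinant of the inclusion $\bigoplus_u\zeta_{f_u}N\subset\sigma^*N$ is a nonzero integer. This proves \eqref{eq-ind}.
\end{proof}

\begin{proposition}\label{prop-adj}
The functors $\sigma_*$ and $\sigma^*$ are biadjoint on the categories $\bH$ and $\bH_{T_p}$. For any base ring $T$ they are biadjoint on the full subcategories of $T$-lattices formed by the specializations.
\end{proposition}

\begin{proof}
Over $T^\emptyset$ we have the following units and counits:
\begin{align*}
N&\to\sigma_*\sigma^*N,&&\text{the diagonal},\\
\sigma^*\sigma_*M&\to M,&&\text{at $A$, the projection onto $M^\emptyset_A$},\\
\sigma_*\sigma^*N&\to N,&&(n_A)\mapsto\textstyle\sum_An_A/\zeta_\pi(A),\\
M&\to\sigma^*\sigma_*M,&&\text{at $A$, the inclusion of $M_A^\emptyset$ times $\zeta_\pi(A)$}.
\end{align*}
They are natural and satisfy the triangle identities. Let $T$ be $\hS$ or $T_p$. By \eqref{eq-rat} it suffices to show that they preserve the lattices after tensoring with $\DQ$. This is clear for the first map. The second sends $\zeta_fm$ to $\zeta_fm$, and the third sends $\zeta_fn$ to $\zeta_{\partial f}n$, where $\zeta_{\partial f}$ is a structure function on $\Omega$. The fourth is $m\mapsto\sum_u\zeta_{f_u}\cdot(\zeta_{f_u^*}m)$ by \eqref{eq-dual}. So the claim follows from \eqref{eq-ind} and Lemma \ref{lem-local}. For a general base ring we specialize the four maps from $\hS$.
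\end{proof}

\subsection{Periodic maps}
Suppose that $\delta=0$ in $T$, and let $M$ and $M'$ be lattices on $\Omega$. A linear map $M\to M'$ is \emph{periodic} if it sends each $M^\emptyset_x$ into $\bigoplus_{\gamma\in\DZ R}M'^\emptyset_{x+\gamma}$. The periodic maps form a lattice $\Per(M,M')$ on $\DZ R$. Its $\gamma$-component consists of the maps that send $M_x^\emptyset$ to $M'^\emptyset_{x+\gamma}$ for all $x$. If $L$ is a free lattice on $\DZ R$, then $L\otimes_TM$ is a lattice on $\Omega$, with $L^\emptyset_\gamma\otimes M^\emptyset_x$ placed at $x+\gamma$.

Note that $\DZ R$ is the orbit of $0$. In the following, $\Theta\colon\bH(\DZ R)\to\bH(\Omega)$ denotes a composition of translation functors associated with arbitrary orbits, and $\Theta^*$ denotes its adjoint. We call $\Theta\hS(\mu)$, for $\mu\in\DZ R$, a \emph{Bott--Samelson lattice}.

\begin{proposition}\label{prop-per}
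Let $N=\Theta\hS(0)$, $N'\in\bH(\Omega)$ and $L\in\bH(\DZ R)$.
\begin{enumerate}
\item The translation functors act on periodic maps between specializations to $S_0$, and the adjunctions extend to isomorphisms of the lattices $\Per$.
\item $(\Theta L)_0=L_0\otimes N_0$, naturally in $L$.
\item The counit $(\Theta^*N')_0\otimes N_0\to N'_0$ induces an isomorphism
$$(\Theta^*N')_0\cong\Per(N_0,N'_0).$$
\end{enumerate}
\end{proposition}

\begin{proof}
Modulo $\delta$ the functions $\zeta_f$ are invariant under translations. Over $S_0^\emptyset$ the functors act on periodic maps in the obvious way. As these commute with the $\zeta_f$, equations \eqref{eq-ind} and \eqref{eq-rat} show that $\sigma^*$ sends maps of lattices to maps of lattices. For $\sigma_*$ this is trivial. The four maps in the previous proof commute with periodic maps, so (1) follows.

Clearly $\sigma_*$ commutes with $L_0\otimes(\cdot)$. The functor $\sigma^*$ commutes with it over $S_0^\emptyset$, and by \eqref{eq-ind} also after tensoring with $\DQ$. So (2) follows from \eqref{eq-rat} by induction on the length of $\Theta$. Finally, (1) gives $\Per(N_0,N'_0)\cong\Per(S_0(0),(\Theta^*N')_0)=(\Theta^*N')_0$, which is (3).
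\end{proof}

By (2), $(\Theta\hS(\mu))_0$ is the translate of $N_0$ by $\mu$. For a simple affine reflection $s$ set $\theta_s:=\sigma^*\sigma_*$ for an orbit of type $\{e,s\}$.

\begin{lemma}\label{lem-BS}
For each $x\in\Omega$ there is a Bott--Samelson lattice that is supported on $\{\succeq x\}$ and nonzero at $x$. For $A\in\CA$ there is one of the form $\theta_{s_n}\cdots\theta_{s_1}\sigma_{\DZ R}^*\hS(\mu)$, and it has rank $1$ at $A$.
\end{lemma}

\begin{proof}
For sufficiently dominant $\mu\in\DZ R$ there is a gallery $A_\mu^-\succ A_\mu^-s_1\succ\dots\succ A_\mu^-s_1\cdots s_n=A$. Moreover, $\{\succeq Bs\}$ is stable under $s$ if $Bs\prec B$ (see \cite[Lemmas 2.10 and 2.12]{FL2}). The rank of $\theta_sM$ at $B$ is the sum of the ranks of $M$ at $B$ and $Bs$. So the second statement follows by induction on $n$. The first is obtained by applying $\sigma_*$.
\end{proof}

\section{Sheaves on an orbit}

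In this section we define the sheaves $\SB(x)$ over $\DZ_p$ for an arbitrary orbit. We compare them with the sheaves on $\CA$, and the latter with the objects of \cite{FL2}.

\subsection{Special objects}
Let $\bF(\Omega)$ be the idempotent completion of the category with objects $M_{T_0}$, for $M\in\bH(\Omega)$, and with morphism spaces $\Per(M_0,M'_0)_{\succeq0}\otimes_{S_0}T_0$. These morphisms are the periodic maps that send $M_I$ to $M'_I$ for all closed $I$. So they induce maps $M_{[x]}\to M'_{[x]}$, and we may think of $M$ as the sheaf $\CJ\mapsto M^\CJ$ on $\Omega$. Endomorphism rings are finite over the complete local ring $T_0$, so the Krull--Schmidt theorem holds. By Proposition \ref{prop-per} we have biadjoint translation functors on these categories.

Set $\SV(x):=T_0(x)$, and let $(P:\SV(x))$ be the rank of $P_{[x]}$. A morphism $f\colon P\to\SV(x)$ is \emph{surjective at $x$} if $f_{[x]}$ is surjective. An object is \emph{special} if it is a summand of a direct sum of Bott--Samelson lattices.

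\begin{proposition}\label{prop-class}
For each $x\in\Omega$ there is, up to isomorphism, a unique indecomposable special object $\SB(x)$ that has a morphism to $\SV(x)$ that is surjective at $x$. It satisfies $\SB(x)_{[y]}=0$ unless $x\preceq y$. The $\SB(x)$ are pairwise non-isomorphic, and they are all the indecomposable special objects.
\end{proposition}

\begin{proof}
Let $P=eM$ for an idempotent $e$. If $m\in P$ and $z$ is minimal in the support of $m$, then $m_z\in P_{[z]}$. So if $x$ is minimal with $P_{[x]}\neq0$, then $m\mapsto m_x$ is a morphism $P\to P_{[x]}$, and we obtain a morphism to $\SV(x)$ that is surjective at $x$. With Lemma \ref{lem-BS} this reduces all claims to the uniqueness statement.

Let $P$ be special, and let $f\colon P'\to\SV(x)$ be surjective at $x$. We show that each $g\colon P\to\SV(x)$ factors over $f$. We may assume $P'=M'_{T_0}$. For $N=\Theta\hS(\mu)$ the space of morphisms $N_{T_0}\to M'_{T_0}$ is $(\Theta^*M')_{\succeq\mu}\otimes T_0$, which is exact in $M'\in\bH(\Omega)$. Hence the composition of $g$ with a section of $f_{[x]}$ lifts to a morphism $g'\colon P\to P'_{\succeq x}$. As $f$ kills $P'_{\succ x}$, we have $g=fg'$.

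If $P$ and $P'$ are indecomposable and special, and $f$ and $g$ are both surjective at $x$, we obtain $g=fg'$ and $f=gf'$. Then $1-f'g'$ is not invertible. So $f'g'$ is invertible in the local ring $\End(P)$, and $P\cong P'$.
\end{proof}

\begin{proposition}\label{prop-pull}
The object $\sigma^*\SB(x)$ is a direct sum of copies of $\SB(A_x^-)$, and $(\sigma^*\SB(x):\SV(B))=(\SB(x):\SV(\sigma B))$ for all $B\in\CA$.
\end{proposition}

\begin{proof}
The second claim follows from \eqref{eq-subq}. The object $\sigma^*\SB(x)$ is special. If $\SB(A)$ is a summand, then there is a morphism $f\colon\sigma^*\SB(x)\to\SV(A)$ that is surjective at $A$. Set $y=\sigma A$. By adjunction, $f$ is the composition of $\sigma^*g$, for some $g\colon\SB(x)\to\SV(y)$, with the projection $\sigma^*\SV(y)\to\SV(A)$. By \eqref{eq-subq} the image of $f_{[A]}$ is the image of $g_{[y]}$ multiplied by a product of labels. Labels are not units in $T_0$. So the product is empty, i.e.\ $A=A_y^-$, and $g$ is surjective at $y$. Hence $y=x$.
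\end{proof}

\subsection{Comparison with the sheaves of Fiebig and Lanini}
Let $X^\vee$ be the coweight lattice and $S$ the symmetric algebra of $X^\vee\otimes k$. The \emph{GKM condition} says that $p\ne2$ and that the positive coroots are pairwise non-proportional in $S$. Assume that it holds, and write $\SB_k(A)$ and $\SV_k(A)$ for the graded sheaves of \cite{FL2}. We view $S$ as a base ring with $\delta=0$.

\begin{proposition}\label{prop-comp}
$(\SB_k(A):\SV_k(B))(1)=(\SB(A):\SV(B))$ for all $A,B\in\CA$.
\end{proposition}

\begin{proof}
Let $M=\theta_{s_n}\cdots\theta_{s_1}\sigma_{\DZ R}^*\hS(\mu)$ be the lattice attached to $A$ in Lemma \ref{lem-BS}.

\emph{Step 1.} Let $T$ be $S_0$ or $S$. In both rings the positive coroots are pairwise coprime. The structure algebra $\CZ_T$ consists of the $\DZ R$-invariant functions $z\colon\CA\to T$ with $z(B)\equiv z(s_\alpha B)\bmod\alpha^\vee$. We identify it with a ring of functions on $\CW A_e$. By triangularity and coprimality, the $\xi^u$ with $u\in\CW$ form a basis. Hence $\CZ_S=\CZ_{S_0}\otimes S$, and $(\sigma^*_{\DZ R}\hS(\mu))_T$ is $\CZ_T$ placed on $F_\mu$. By \eqref{eq-ind}, the $\zeta_f$ span $\CZ_{S_0}\otimes\DQ$.

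Let $s$ be a simple affine reflection with image $s_\beta$ in $\CW$. Choose $\varpi\in X^\vee$ with $\langle\beta,\varpi\rangle=1$ and set $\zeta(wA_e)=\ol w\varpi-\varpi\in Y$, where $\ol w\in\CW$ is the image of $w$. Write $z^s(B)=z(Bs)$. Then $\zeta\in\CZ_T$ and $\zeta-\zeta^s=\zeta_{\beta^\vee}$. For $z\in\CZ_T$ the function $(z-z^s)/\zeta_{\beta^\vee}$ is $s$-invariant, and it lies in $\CZ_T$ by coprimality. So $\CZ_T=\CZ_T^s\oplus\zeta\CZ_T^s$, where $\CZ_T^s$ is the ring of $s$-invariants.

Let $M'\in\bH(\CA)$ be such that $M'_0$ is a free $\CZ_{S_0}$-module. By \eqref{eq-ind} and \eqref{eq-rat}, the free lattices $(\theta_sM')_0$ and $M'_0\oplus\zeta M'_0=\CZ_{S_0}\otimes_{\CZ_{S_0}^s}M'_0$ coincide. By induction and base change,
$$M_T=\CZ_T\otimes_{\CZ_T^{s_n}}\cdots\otimes_{\CZ_T^{s_1}}\CZ_T,$$
and this is a free $\CZ_T$-module. So $\Per(M_T,M_T)=\End_{\CZ_T}(M_T)$ commutes with the base change $S_0\to S$. It has a Verma basis by Proposition \ref{prop-per}. Hence $E:=\Per(M_0,M_0)_{\succeq0}$ satisfies $E\otimes S=\Per(M_S,M_S)_{\succeq0}$.

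\emph{Step 2.} Consider the presheaf $\SM\colon\CJ\mapsto M_S^\CJ$ of $\CZ_S$-modules on $\CA$. It is flabby, finitary and root torsion free in the sense of \cite[Section 3]{FL2}. It satisfies the support condition, because the projection of $M_S^\CJ$ to a $\DZ R$-orbit only depends on the intersection of $\CJ$ with this orbit. For $n=0$ it is $\SB_k(A_\mu^-)$ by construction.

Among presheaves with these four properties, the image $\vartheta_s\SM'$ of $\SM'$ under the wall crossing functor is characterized by $\vartheta_s\SM'(\CJ)=\CZ_S\otimes_{\CZ_S^s}\SM'(\CJ)$ for $s$-invariant open sets $\CJ$ \cite[Proposition 3.10, Theorem 5.1]{FL2}. So Step 1 gives $\SM\cong\vartheta_{s_n}\cdots\vartheta_{s_1}\SB_k(A_\mu^-)$. By \cite[proof of Theorem 8.4]{FL2}, $\SB_k(A)$ is the indecomposable summand of $\SM$ with $A$ in its support. The endomorphisms of $\SM$ of all degrees form the ring $E\otimes S$.

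\emph{Step 3.} The summands $\SB(A)$ and $\SB_k(A)$ are given by idempotents in $E\otimes T_0$ and $E\otimes S$. Let $e$ and $e'$ be their images in $\ol E=E\otimes_{S_0}k$. Both act as the identity on the one dimensional module $M_{[A]}\otimes k$. The ring $e\ol Ee$ is local, since $\End\SB(A)$ is local with residue field $\DF_p$. The ring $e'\ol Ee'$ is a finite dimensional $\DZ$-graded algebra whose degree zero part is local, so it is local \cite{GG}. Hence $e$ and $e'$ are conjugate. They therefore have the same rank on each $M_{[B]}\otimes k$.
\end{proof}

\section{A functor from deformed category $\CO$}

We now show that $\bH_T(X)$ is a category of representations, for every GKM ring $T$.

\subsection{Deformed category $\CO$}
Consider $G$ over $\DZ$. Let $\sB$ be the Borel subgroup associated with $R^+$ and $\sN$ its unipotent radical. The Lie algebra is $\fg=\fn^-\oplus Y\oplus\fn$, with $\fb=Y\oplus\fn$ and Chevalley root vectors $e_\alpha$, $f_\alpha$. For a commutative $\hS$-algebra $T$ let $U$ be the $T$-algebra generated by $\fg$ with the relations $ab-ba=\delta[a,b]$. Let $U^-$ be the subalgebra generated by $\fn^-$. Define $\tau\colon\fb\to T$ by $\tau(\fn)=0$ and $\tau(t)=t-\langle\rho,t\rangle\delta$ for $t\in Y$.

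Let $\CO_T$ be the category of $U$-modules with a compatible $\sB$-action such that the heights of the weights are bounded above and each $b\in\fb$ acts as $\tau(b)+\delta\,db$. Here $db$ is the differential of the $\sB$-action. The objects with weights of height $\le c$ form the subcategory $\CO_T^c$. The objects that have a finite $U^-$-basis of weight vectors form the subcategory $\CO_T^\Delta$.

A $\sB$-module $E$ over $T$ is a module over the subalgebra $U(\fb)\subset U$ via the same formula, so we can form $U\otimes_{U(\fb)}E$. The character $x\in X$ yields the Verma module $\Delta(x)=U^-v_x$. For $\hgt\lambda\le c$ let $E^c(\lambda)$ be the quotient of $\Dist(\sN)\otimes\lambda$ by its weight spaces of height $>c$, where $\Dist(\sN)$ is the distribution algebra. It yields an object $P^c(\lambda)\in\CO_T^\Delta$ with
$$\Hom(P^c(\lambda),M)=M_\lambda\quad\text{for $M\in\CO_T^c$.}$$

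For $M\in\CO_T^\Delta$ and a closed set $I\subset X$, the basis vectors with weights in $I$ span a subobject $M_I$ over $U^-$. So $M$ has a filtration by Verma modules. If $T$ is a base ring, then the kernel of a surjection in $\CO_T^\Delta$ is graded projective over $U^-$, hence lies in $\CO_T^\Delta$. So each $M\in\CO_T^\Delta$ is the cokernel of a map between finite sums of objects $P^c(\lambda)$.

\subsection{Two pairings}
Let $\mathcal K$ be Kostant's partition function.

\begin{lemma}\label{lem-Shap}
The pairing $\Dist(\sN)_{x-\lambda}\times\Delta(x)_\lambda\to\Delta(x)_x=T$ has determinant
$$\pm\prod_{H:\,x\in H^+}a_H^{\mathcal K(s_Hx-\lambda)}.$$
\end{lemma}

\begin{proof}
We may take $T=\hS$. Over $\hS[\delta^{-1}]\otimes\DQ$ the elements $a/\delta$, $a\in\fg$, generate the usual enveloping algebra. So Shapovalov's formula \cite[5.8]{Hu} gives the claim up to a factor $r\delta^j$, and $r\in\DZ$, $j\ge0$ by Gauss's lemma.

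Now specialize to an algebraically closed field of any characteristic. Send $\delta$ to $0$, and map $Y$ by a linear form $\eta$ that vanishes on no coroot. Extend $\eta$ by zero on the root vectors. Then $\Delta(x)$ is, as an $\sN$-module, the ring of functions on $\eta+\fb^\perp\subset\fg^*$, and the pairing is $(u,m)\mapsto(um)(\eta)$. A weight vector $m$ in its kernel vanishes on the orbit $\sN\eta$. This orbit is dense in $\eta+\fb^\perp$, since the differential of the orbit map sends $e_\alpha$ to $\pm\eta(\alpha^\vee)f_\alpha^*$. So the pairing is non-degenerate. Hence $j=0$ and $r=\pm1$.
\end{proof}

Let $\psi\colon U^-\to T$ be the algebra homomorphism with $\psi(f_\alpha)=1$ for simple $\alpha$ and $\psi(f_\alpha)=0$ otherwise. We view it as a linear form on $\Delta(x)$. The next lemma is the reason why no assumption on $p$ is needed.

\begin{lemma}\label{lem-Whit}
The map $q_x\colon\Dist(\sN)\otimes T\to\Hom_T(\Delta(x)_\lambda,T)$, $q_x(u)(m)=\psi(um)$, is surjective.
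\end{lemma}

\begin{proof}
We may take $T=\hS$. Put $\fg$, $Y$ and $\delta$ in degree $1$. Then $\Delta(x)$ is graded, $\sB$ preserves the degree, and $\psi$ lowers the degree on $\Delta(x)_{x-\gamma}$ by $\hgt\gamma$. So $q_x(u)$ is homogeneous if $u$ is a weight vector. By the graded Nakayama lemma we may replace $T$ by an algebraically closed field in which $Y$ and $\delta$ vanish. Then $\Delta(x)$ is the symmetric algebra $S(\fg/\fb)$ as an $\sN$-module. Given a weight vector $m\ne0$, we have to find $u$ with $\psi(um)\ne0$.

The space $\Dist(\sN)m$ contains an $\sN$-invariant weight vector $F\neq0$. It suffices to show that $F$ is a multiple of a monomial in the $f_\alpha$ with $\alpha$ simple. Let $-\gamma$ be the weight of $F$ in $S(\fg/\fb)$. If $\gamma\ne0$, then $\langle\gamma,\alpha^\vee\rangle>0$ for some simple root $\alpha$. The quotient $S(\fg/\fb)/(f_\alpha)$ is a module for the minimal parabolic subgroup associated with $\alpha$. So it has no nonzero $\sN$-invariant vector of weight $-\gamma$, and $f_\alpha$ divides $F$. As $f_\alpha\in\fg/\fb$ is $\sN$-invariant, so is $F/f_\alpha$. We conclude by induction on $\hgt\gamma$.
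\end{proof}

\subsection{The functor $\DV$}
Let $T$ be a base ring. For $M\in\CO_T$ set $\DV M:=T\otimes_{U^-}M$, where $U^-$ acts on $T$ via $\psi$. This functor is right exact, and it is exact on $\CO_T^\Delta$. Consider the canonical map
$$\iota\colon P^c(\lambda)\to\bigoplus_{\hgt x\le c}\Delta(x)\otimes\Hom_T(\Delta(x)_\lambda,T).$$
We have $\DV\iota=(q_x)_x$. Modulo $\fn^-$, the map $\iota$ is the direct sum of the pairings in Lemma \ref{lem-Shap}. So it is an isomorphism over $T^\emptyset$, and the Verma modules are projective in $\CO^c_{T^\emptyset}$. By Lemma \ref{lem-Shap} there are no nonzero maps between distinct Verma modules.

Hence each $M\in\CO_T^\Delta$ splits canonically over $T^\emptyset$ into multiples of the $\Delta(x)$. This makes $\DV M$ a lattice on $X$, compatibly with base change. A $U^-$-basis of weight vectors yields a Verma basis, and
\begin{equation}\label{eq-gr}
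(\DV M)_{[x]}=(M/\fn^-M)_x.
\end{equation}
By the graded Nakayama lemma, a short complex in $\CO_T^\Delta$ is therefore exact if and only if its image under $\DV$ is exact. For $P=\DV P^c(\lambda)$ and $\hgt x\le c$, Lemma \ref{lem-Whit} gives
\begin{equation}\label{eq-stalk}
P^x=\Hom_T(\Delta(x)_\lambda,T).
\end{equation}
This module is free of rank $\mathcal K(x-\lambda)$, and Lemma \ref{lem-Shap} gives the determinant of the inclusion $P_{[x]}\subset P^x$.

\begin{lemma}\label{lem-ff}
For any base ring $T$, the functor $\DV$ from $\CO_T^\Delta$ to lattices on $X$ is fully faithful.
\end{lemma}

\begin{proof}
Consider $\Hom(M,M')\to\Hom(\DV M,\DV M')$ and let $c$ be large. For $M=P^c(\lambda)$ and $M'=\Delta(x)$ this map is bijective by \eqref{eq-stalk}. For $M=P^c(\lambda)$ the left hand side is exact in $M'$ and the right hand side is left exact. So the map is bijective for all $M'$ by induction on a Verma filtration. The general case follows from a presentation of $M$.
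\end{proof}

\begin{lemma}\label{lem-BMP}
Let $T$ be a GKM ring and $P=\DV P^c(\lambda)$.
\begin{enumerate}
\item $P$ is local.
\item If $N\in\bH_T(X)$ is supported in heights $\le c$ and $I$ is closed, then each morphism $P\to N/N_I$ lifts to $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=s_Hy\prec y$ with $\hgt y\le c$. First take $T=\hS$, and let $\kappa$ be the field of fractions of $\hS/(a_H)$. It has characteristic $0$, and $\delta\ne0$ in $\kappa$. By Verma's theorem \cite[4.6]{Hu} there is a nonzero map $j\colon\Delta(x)\to\Delta(y)$ in $\CO_\kappa$. The vector $j(v_x)$ is $\sN$-invariant, so $\psi(j(v_x))\ne0$ by Lemma \ref{lem-Whit}. After rescaling we have $\psi\circ j=\psi$, so $q_x$ factors over $q_y$ after tensoring with $\kappa$. As $P^x$ is free, we obtain a surjection
$$r_{y,H}\colon P^y\to P^x/a_HP^x$$
that is compatible with the projections from $P$. By base change we have such maps for every $T$.

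(1) Let $\Gamma\supset P$ be the set of all $m\in\bigoplus_xP^x$ with $r_{y,H}(m_y)=m_{s_Hy}\bmod a_H$ for all $y$ and $H$ as above. This lattice is clearly local. We show that $\Gamma=P$. Let $m\in\Gamma$, and let $y$ be of least height in its support. Then $m_y$ is killed by all $r_{y,H}$, and so is $P_{[y]}$.

Localize at a prime of height one. By Lemma \ref{lem-Shap}, the module $P^y/P_{[y]}$ becomes zero unless the prime is $(a_H)$ with $y\in H^+$. In that case its length is $\mathcal K(s_Hy-\lambda)$, which is also the length of its quotient $P^{s_Hy}/a_HP^{s_Hy}$. So $m_y$ lies in all these localizations of the free module $P_{[y]}$, hence in $P_{[y]}$. We subtract an element of $P_{\succeq y}$ with the same $y$-component and continue.

(2) By induction we may assume that $N_I=N_{[y]}$ for a maximal point $y$ in the support of $N$. Then $N$ is the fibre product of $N/N_I$ and $N^y$ over $N^y/N_{[y]}$. Let $f\colon P\to N/N_I$ be a morphism. As $P^y$ is free, it suffices to show that the composition $P\to N^y/N_{[y]}$ factors over $P^y$.

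So let $m\in P$ with $m_y=0$. We have to show that $f(m)$, extended by $0$ at $y$, lies in $N$. By \eqref{eq-refl} we can check this over each $T^H$. As $N$ is local, only the component at $x=s_Hy$ has to be considered. It vanishes if $x\succeq y$. If $x\prec y$, then $m_x\in a_HP^x$ by the existence of $r_{y,H}$. So $f(m)_x\in a_HN^x\subset N\otimes T^H$.
\end{proof}

\begin{theorem}\label{thm-V}
For a GKM ring $T$, the functor $\DV\colon\CO_T^\Delta\to\bH_T(X)$ is an equivalence that preserves and reflects exact sequences.
\end{theorem}

\begin{proof}
Each $\DV M$ is a quotient of a sum of lattices $\DV P^c(\lambda)$, hence is local. It remains to show that each $N\in\bH_T(X)$ lies in the image. Let $x$ be minimal in the support of $N$. There is an exact sequence $0\to N'\to N\to T(x)^n\to0$, and $N'=\DV M'$ by induction on the support. Let $c$ be large and let $K$ be the kernel of $P^c(x)^n\to\Delta(x)^n$. By Lemma \ref{lem-BMP} the map $\DV P^c(x)^n\to T(x)^n$ lifts to $N$. By Lemma \ref{lem-ff} its restriction $\DV K\to N'$ comes from a map $K\to M'$. The pushout $M$ of $P^c(x)^n\leftarrow K\to M'$ is an extension of $\Delta(x)^n$ by $M'$, and $\DV M\cong N$.
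\end{proof}

\section{Reduction modulo $p$}

In this section we associate restricted representations to lattices and calculate their homomorphisms. We fix an orbit $\Omega\subset p^{-1}X$ and work over $k=\DF_p$.

\subsection{From lattices to modules}
The label of $H_{\alpha,n}$ is a unit in $T_1$ unless $p$ divides $n$. The label of $H_{\alpha,pn}$ in $T_1$ equals the label of $H_{\alpha,n}$ in $T_p$. So $x\mapsto x/p$ identifies the exact categories $\bH_{T_1}(X)$ and $\bH_{T_p}(p^{-1}X)$. The two partial orders differ, but this does not matter by Lemma \ref{lem-local}.

Let $N\in\bH(\Omega)$. By Theorem \ref{thm-V}, $N_{T_p}$ corresponds to an object $\widetilde N$ of $\CO^\Delta_{T_1}$. Set $\ol T:=T_1/(p)=\DF_p[[Y]]$, $\CO:=\CO_{\ol T}$, and
$$\wh N:=\widetilde N/p\widetilde N\in\CO^\Delta,\qquad\ol N:=N_{T_p}/pN_{T_p}=N_0\otimes_{S_0}\DF_p[[Y]].$$
The last equation is the link between $\delta=p$ and $\delta=0$. We have $\DV\wh N=\ol N$, where the point $px\in X$ corresponds to $x\in\Omega$. Lemma \ref{lem-ff} applies to $\ol T$.

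\begin{lemma}\label{lem-proj}
Suppose that $\Hom(N_{T_p},\cdot)$ is exact on the objects of $\bH_{T_p}(\Omega)$ that are supported in heights $\le c$. Then $\Hom(\wh N,\cdot)$ is exact on $\CO^{pc}$.
\end{lemma}

\begin{proof}
Let $M=\widetilde N/\widetilde N_I$ with $I=\{\hgt>pc\}$. Choose a surjection $P\to M$ from a finite sum of objects $P^{pc}(\lambda)$. By Theorem \ref{thm-V} the map $\widetilde N\to M$ lifts to $P$, so $M$ is a summand of $P$. Hence $M/pM$ is projective in $\CO^{pc}$, and it represents the functor in question.
\end{proof}

\subsection{The Frobenius center}
The elements $a^p-a^{[p]}$, $a\in\fg$, are central in $U$. For $b\in\fb$ they act on the objects of $\CO$ by the scalars $\tau(b)^p-\tau(b^{[p]})$. Let $C$ be the quotient of $\ol T\otimes S(\fg^{(1)})$ by these relations. Then $C=\ol T[f_\alpha^p\mid\alpha\in R^+]$. The group $\sB$ acts on $C$, and its Frobenius kernel $\sB_1$ acts trivially.

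Let $\fz\subset C$ be the ideal generated by $\fg^{(1)}$. The elements $t^p-t$, $t\in Y$, generate the maximal ideal of $\ol T$, so $C/\fz=\DF_p$. After shifting weights by $-\rho$, the objects of $\CO$ that are killed by $\fz$ are modules for $G_1\sB$, and $\Delta(x)/\fz\Delta(x)=Z(x-\rho)$. We set
$$\Phi N:=\wh N/\fz\wh N\in\bC.$$
This module has a filtration by baby Verma modules, and \eqref{eq-gr} gives
\begin{equation}\label{eq-mult}
(\Phi N/\fn^-\Phi N)_{px-\rho}=N_{[x]}\otimes\DF_p.
\end{equation}

Let $\CM$ be the category of $C$-modules with a compatible action of $\sB/\sB_1$ whose weights lie in $p\DZ R$ and have heights bounded above. Let $\CM^c$ be the subcategory defined by the bound $c$. For $\CL\in\CM$ and $M\in\CO$ we have $\CL\otimes_CM\in\CO$, where $U$ acts on $M$ and $\sB$ acts diagonally.

For $M\in\CO^\Delta$ and $M'\in\CO$ the group $\sB$ acts on $\Hom_U(M,M')$ by conjugation. The subgroup $\sB_1$ acts trivially, since $U$-linear maps commute with $db=b-\tau(b)$. Let $\HOM(M,M')\in\CM$ be the sum of the weight spaces with weights in $p\DZ R$. Then
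\begin{equation}\label{eq-HOM}
\Hom_\CO(\CL\otimes_CM,M')=\Hom_\CM(\CL,\HOM(M,M')).
\end{equation}

\subsection{The Steinberg block}
For $L\in\bH(\DZ R)$ let $L^\flat$ be the space of $\fn$-invariants in $\wh L$.

\begin{lemma}\label{lem-St}
\begin{enumerate}
\item The functor $(\cdot)\otimes_C\Delta(0)\colon\CM\to\CO$ is exact and fully faithful.
\item $L^\flat$ is an object of $\CM$ that is free over $C$, and $L^\flat\otimes_C\Delta(0)\cong\wh L$.
\item $\DV(L^\flat\otimes_CM)=\ol L\otimes\DV M$ as lattices, for $M\in\CO^\Delta$.
\item The map $L^\flat\to\DV\wh L=\ol L$ sends $L^\flat_{p\gamma}$ onto $\ol L_{\succeq\gamma}$. It induces an isomorphism $(L^\flat/\fz L^\flat)_{p\gamma}\cong L_{[\gamma]}\otimes\DF_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u(\fn)$ be the restricted enveloping algebra of $\fn$. For $\gamma\in\DZ R$ the module $Z(p\gamma-\rho)$ is a twist of the Steinberg module $\St$. So it is free of rank $1$ over $u(\fn)$, cf.\ \cite[II.3.18, II.10.2]{Ja}. By Nakayama's lemma and a comparison of ranks over $C$, the module $\Delta(p\gamma)$ is free of rank $1$ over $C\otimes u(\fn)$. Its $\fn$-invariants thus form a $C$-summand of rank $1$, which must be $Cv_{p\gamma}$. It also follows that the $\fn$-invariants in $\CL\otimes_C\Delta(0)$ are $\CL$. This gives (1).

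The module $\wh L$ is filtered by modules $\Delta(p\gamma)$, and the filtration splits over $C\otimes u(\fn)$. So $L^\flat$ is filtered by the corresponding $Cv_{p\gamma}$. The map $l\otimes uv_0\mapsto ul$ is an isomorphism on the subquotients, which proves (2). In particular, $\ol L=L^\flat\otimes_{C,\psi}\ol T$, and (4) follows from the filtration. Claim (3) is now clear on the level of modules. It respects the decompositions, because $L^\flat$ splits over $\ol T^\emptyset$ into copies of the $Cv_{p\gamma}$, and $Cv_{p\gamma}\otimes_C\Delta(x)=\Delta(x+p\gamma)$.
\end{proof}

\begin{lemma}\label{lem-gen}
Let $\mu\in\DZ R$ and $L=\DV P^c(\mu)\in\bH(\DZ R)$, formed over $\hS$.
\begin{enumerate}
\item $L^\flat$ represents the functor $\CL\mapsto\CL_{p\mu}$ on $\CM^{pc}$.
\item Given $\Theta$ and $c'$, the functor $\Hom(\wh{\Theta L},\cdot)$ is exact on $\CO^{pc'}$ for large $c$.
\end{enumerate}
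\end{lemma}

\begin{proof}
By Theorem \ref{thm-V} for the ring $T_p$, the functor $\Hom(L_{T_p},\cdot)$ is exact on objects supported in heights $\le c$. The functor $\Theta^*$ is exact and moves supports by a bounded amount. So (2) follows from Proposition \ref{prop-adj} and Lemma \ref{lem-proj}.

By Lemmas \ref{lem-proj} and \ref{lem-St}, $L^\flat$ is projective in $\CM^{pc}$. The functor in (1) is represented by $C\otimes E$, where $E$ is the Frobenius twist of $E^c(\mu)$ over $\DF_p$. Both objects map onto $Cv_{p\mu}$, and we lift to a morphism $L^\flat\to C\otimes E$. It is surjective modulo $\fz$, because the $\sB$-module $E$ is generated by its one dimensional weight space $E_{p\mu}$. So it is surjective. Both sides are free over $C$ of the same rank, hence it is an isomorphism.
\end{proof}

\subsection{Homomorphisms}
Let $N=\Theta\hS(0)$ and $N'\in\bH(\Omega)$, and set $I=\Theta^*N'$. By Proposition \ref{prop-per} we have $I_0=\Per(N_0,N'_0)$. So the elements of $\ol I$ are linear maps $\ol N\to\ol{N'}$.

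\begin{proposition}\label{prop-HOM}
\begin{enumerate}
\item The functor $\HOM(\wh N,\cdot)$ is exact on $\CO$.
\item There is an isomorphism $I^\flat\cong\HOM(\wh N,\wh{N'})$ under which the map $I^\flat\to\ol I$ becomes $g\mapsto\DV g$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $L\in\bH(\DZ R)$ the modules $\wh{\Theta L}$ and $L^\flat\otimes_C\wh N$ have the same lattice $\ol L\otimes\ol N$, by Proposition \ref{prop-per} and Lemma \ref{lem-St}. So Lemma \ref{lem-ff} identifies them. Fix $\mu$ and $c'$, and take $L$ as in Lemma \ref{lem-gen} with $c$ large. For $M'\in\CO^{pc'}$, equation \eqref{eq-HOM} gives
$$\HOM(\wh N,M')_{p\mu}=\Hom_\CM(L^\flat,\HOM(\wh N,M'))=\Hom_\CO(\wh{\Theta L},M').$$
The right hand side is exact in $M'$, which proves (1).

The counit $\Theta I\to N'$ yields a morphism $I^\flat\otimes_C\wh N\to\wh{N'}$, whose image under $\DV$ is the evaluation map. By \eqref{eq-HOM} we obtain $\epsilon\colon I^\flat\to\HOM(\wh N,\wh{N'})$, and $\DV(\epsilon(i))$ is the image of $i$ in $\ol I$. On the weight space $p\mu$ the map $\epsilon$ is
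$$\Hom_\CM(L^\flat,I^\flat)\to\Hom_\CO(\wh{\Theta L},\wh{N'}).$$
Lemmas \ref{lem-St} and \ref{lem-ff} identify this with the adjunction map $\Hom(\ol L,\Theta^*\ol{N'})\to\Hom(\Theta\ol L,\ol{N'})$. It is bijective by Proposition \ref{prop-adj}, applied to the base ring $\DF_p[[Y]]$ with $\delta=0$.
\end{proof}

\begin{theorem}\label{thm-Phi}
Let $N$ and $N'$ be Bott--Samelson lattices on $\Omega$. Then $\Phi N$ is projective in $\bC$, and for $\gamma\in\DZ R$ there are isomorphisms
$$\Hom_\bC(\Phi N\otimes p\gamma,\Phi N')\cong\Per(N_0,N'_0)_{[\gamma]}\otimes_{S_0}\DF_p.$$
They are compatible with composition and with the induced maps on the spaces \eqref{eq-mult}.
\end{theorem}

\begin{proof}
Replacing $\Theta\hS(0)$ by $\Theta\hS(\mu)$ translates $N_0$ by $\mu$. By Lemma \ref{lem-ff} it twists $\wh N$ by $p\mu$. So we may assume $N=\Theta\hS(0)$.

By Proposition \ref{prop-HOM}, $\Hom_\bC(\Phi N,\cdot)$ is exact on sequences of finite dimensional $G_1\sB$-modules. Hence the surjection $\St\otimes\St^*\otimes\Phi N\to\Phi N$ splits in $\bC$. Its source is projective, so $\Phi N$ is projective.

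Now apply the exact functor $\HOM(\wh N,\cdot)$ to the exact sequence
$$\fg^{(1)}\otimes\wh{N'}\to\wh{N'}\to\wh{N'}/\fz\wh{N'}\to0$$
in $\CO$. We obtain $\HOM(\wh N,\wh{N'}/\fz\wh{N'})=I^\flat/\fz I^\flat$. The weight space $p\gamma$ of the left hand side is $\Hom_\bC(\Phi N\otimes p\gamma,\Phi N')$. That of the right hand side is $I_{[\gamma]}\otimes\DF_p$, by Lemma \ref{lem-St}.

Explicitly, a homomorphism in $\bC$ lifts to some $g\in\HOM(\wh N,\wh{N'})_{p\gamma}$, and it corresponds to the class of $\DV g\in\ol I_{\succeq\gamma}$. Both compatibilities follow from this description and \eqref{eq-gr}.
\end{proof}

\section{The application to modular representation theory}

We now prove the results stated in the introduction, for an arbitrary field $k$ of characteristic $p$. The modules $Z(\lambda)$, $L(\lambda)$ and $Q(\lambda)$ are defined over $\DF_p$, so the previous section applies. We use the following facts, which hold for all $p$ \cite[II.9.15, II.11.4]{Ja}. The category $\bC$ is the direct sum of the linkage classes $\bC_\Omega$, where $\Omega$ runs over the orbits in $p^{-1}X$ and $\bC_\Omega$ has the simple objects $L(px-\rho)$, $x\in\Omega$. Moreover, $(Q(\mu):Z(\lambda))=[Z(\lambda):L(\mu)]$. This number is $1$ for $\lambda=\mu$ and vanishes unless $\lambda\succeq\mu$.

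\begin{theorem}\label{thm-main}
Let $p$ be any prime, and let $\lambda,\mu\in X$ lie in the same orbit of $\CW\ltimes p\DZ R$. Let $A$ be the lowest alcove whose closure contains $\mu/p$, and let $B$ be any alcove whose closure contains $\lambda/p$. Then
$$(Q(\mu-\rho):Z(\lambda-\rho))=[Z(\lambda-\rho):L(\mu-\rho)]=(\SB(A):\SV(B)).$$
If $k$ satisfies the GKM condition, then this number equals $(\SB_k(A):\SV_k(B))(1)$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the orbit of $x=\mu/p$. Write $\SB(x)=eN_{T_0}$ for a Bott--Samelson lattice $N$ and an idempotent $e$. Theorem \ref{thm-Phi} gives a surjective ring homomorphism $\End_{\bF(\Omega)}(N_{T_0})\to\End_\bC(\Phi N)$. The image of $e$ defines a projective summand $Q$ of $\Phi N$. By \eqref{eq-mult},
$$(Q:Z(py-\rho))=(\SB(x):\SV(y))\quad\text{for all $y\in\Omega$.}$$
The ring $\End Q$ is a nonzero quotient of $\End\SB(x)$, so $Q$ is indecomposable. Its lowest baby Verma factor is $Z(\mu-\rho)$, hence $Q\cong Q(\mu-\rho)$.

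In particular $(\SB(x):\SV(x))=1$. So Proposition \ref{prop-pull} gives $\sigma^*\SB(x)\cong\SB(A)$ and $(\SB(A):\SV(B))=(\SB(x):\SV(\lambda/p))$. This proves the formula. The last claim is Proposition \ref{prop-comp}.
\end{proof}

Now let $\Omega\subset V$ be any orbit. Choose representatives of the finitely many $\DZ R$-orbits in $\Omega$, and let $N$ be the direct sum of the lattices attached to them in Lemma \ref{lem-BS}. Composition of maps makes
$$\CB:=\bigoplus_{\gamma\in\DZ R}\Per(N_0,N_0)_{[\gamma]}\otimes_{S_0}\DZ$$
a $\DZ R$-graded ring, where $S_0\to\DZ$ sends $Y$ to $0$. By Proposition \ref{prop-per} it is free of finite rank over $\DZ$. The construction does not involve $p$, and it depends on $\Omega=\hCW/\CW_\Omega$ only through the type $\CW_\Omega$. We fix one such ring for each type.

\begin{theorem}\label{thm-Morita}
Let $p$ be any prime, let $\Omega\subset p^{-1}X$ be an orbit, and let $\CB$ be the ring of its type. Then $\bC_\Omega$ is equivalent to the category of finite dimensional $\DZ R$-graded right modules over $\CB\otimes k$.
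\end{theorem}

\begin{proof}
The module $P=\Phi N\otimes k$ is a projective object of $\bC_\Omega$. By the previous proof, each $Q(px-\rho)$ with $x\in\Omega$ is a summand of $P\otimes p\gamma$ for some $\gamma\in\DZ R$. So $\bigoplus_\gamma\Hom_\bC(P\otimes p\gamma,\cdot)$ is an equivalence from $\bC_\Omega$ to the finite dimensional graded right modules over $\bigoplus_\gamma\Hom_\bC(P\otimes p\gamma,P)$. By Theorem \ref{thm-Phi} this ring is $\CB\otimes k$.
\end{proof}

\end{document}
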